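\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\pagestyle{plain}

\title{A Short Proof of Convergence for Cohomogeneity-One Lagrangian Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujihara, Kajigaya and Wood studied the generalised Lagrangian mean curvature flow of an embedded cohomogeneity-one Lagrangian in a closed, positive almost-Einstein K\"ahler manifold. Under exactness and regularity hypotheses, they showed that it exists for all time and subconverges to an $f$-minimal Lagrangian, and that it converges when the data are analytic.

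We give a shorter proof of their theorem. The Lagrangians are treated as hypersurfaces in the zero level set of the moment map, and finite-time singularities are excluded by a single chord-arc inequality which is quadratic in the chord. The argument needs no Grayson-type theorem, no classification of singularities and no separate analysis at the cone points of the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n},J,\omega,g)$ be a closed K\"ahler manifold. One would like to deform a given Lagrangian submanifold of $M$ into a minimal one. When $M$ is K\"ahler-Einstein, mean curvature flow is a natural way to try, since Smoczyk \cite{Smo1} showed that Lagrangians then stay Lagrangian. Behrndt \cite{Behrndt} extended this to \textit{almost-Einstein} manifolds, whose Ricci form is
\[
\rho=C\omega+n\,dd^cf
\]
for a constant $C$ and a smooth function $f$. Here $d^cf=-df\circ J$ and $\omega=g(J\cdot,\cdot)$. The relevant equation is the \textit{$f$-mean curvature flow}
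\begin{equation}\label{eq:flow}
\frac{\p F}{\p t}=K:=H-n(\onab f)^\perp,
\end{equation}
which for Lagrangians is called \textit{generalised Lagrangian mean curvature flow} (GLMCF). It decreases the weighted volume $\Vol_f(L)=\int_L dv_f$, where $dv_f=e^{nf}dv_L$, and its stationary points are called \textit{$f$-minimal}. The \textit{generalised mean curvature form} $\alpha_K:=\omega(K,\cdot)|_L$ is closed, and its class grows like $e^{Ct}$ along the flow. For $C>0$, convergence can therefore be expected only when $\alpha_K$ is exact.

\subsection{The Main Result}

Let $C>0$ and let $G$ be a connected closed subgroup of ${\rm Aut}(M,\omega,J)$. Then $f$ is $G$-invariant, and the action has a \textit{canonical moment map} $\mu:M\to\fg^*$, given by
\begin{equation}\label{eq:mu}
C\mu^X=-\tfrac12\Div JX^\sharp+n\,d^cf(X^\sharp),
\end{equation}
where $X^\sharp$ is the vector field generated by $X\in\fg$ (see Kajigaya \cite{K}). Our purpose is to give a simpler proof of the following theorem of Fujihara, Kajigaya and Wood.

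\begin{theorem}[{\cite[Theorem 1.2]{FKW}}]\label{thm:main}
Let $M$ be a closed almost-Einstein K\"ahler manifold with $C>0$, let $G$ be as above, and assume that $0$ is a regular value of $\mu$. Let $L^n$ be a closed manifold on which $G$ acts freely with cohomogeneity one, and let $\varphi:L\to M$ be an equivariant Lagrangian embedding for which $\alpha_K$ is exact. Then:
\begin{enumerate}
\item[(i)] The GLMCF $F_t$ with $F_0=\varphi$ exists for all $t\geq0$. Each $F_t$ is a Lagrangian embedding, and $L_t:=F_t(L)\subset\mu^{-1}(0)$.
\item[(ii)] Every sequence $t_i\to\infty$ has a subsequence along which $L_{t_i}$ converges smoothly and graphically to a $G$-invariant $f$-minimal Lagrangian submanifold $L_\infty\subset\mu^{-1}(0)$.
\item[(iii)] If $(M,g,f)$ is real analytic, then $L_t$ converges smoothly and graphically to $L_\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Smooth graphical convergence means that the submanifolds are eventually normal graphs over $L_\infty$ inside $\mu^{-1}(0)$, with real-valued height functions tending to $0$ in $C^\infty$. Einstein metrics are analytic \cite{DK}, so taking $f=0$ gives convergence of the whole flow in the positive K\"ahler-Einstein case, which is \cite[Theorem 1.1]{FKW}. As in \cite{FKW}, we take $M$ and $L$ to be connected; for $L$ this is automatic (Remark \ref{rem:conn}).

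\subsection{Overview of the Proof of Theorem \ref{thm:main}}

The proof in \cite{FKW} passes to a weighted curve shortening flow on the $2$-orbifold $\mu^{-1}(0)/G$. Suppose this flow has a finite maximal time. A limit curve is obtained following Angenent \cite{Ang}, and a distance comparison estimate shows that its parametrisation has connected fibres. A second maximum principle then keeps it away from the cone points, after which Oaks's extension \cite{Oaks} of Grayson's theorem \cite{Grayson} can be applied. At infinite time, the possible limits are classified according to the orders of the cone points they meet.

We keep two ideas from \cite{FKW}: the reduction to curves, which rests on \cite{K}, and the use of exactness to conserve the enclosed area. The finite-time analysis is replaced by one inequality (Proposition \ref{prop:key}),
\begin{equation}\label{eq:intro}
\sigma(\ell)\leq d+\lambda_0e^{Bt}d^2.
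\end{equation}
Here $d$ and $\ell$ are the chord length and the arc length between two points of the curve, and $\sigma(\ell)$ is a truncation of $\ell$. By \eqref{eq:intro}, short arcs are almost straight on any bounded time interval, and so the curvature cannot blow up.

Chord-arc estimates for curve shortening flow go back to Huisken \cite{Hui}. They were carried over to curved surfaces by Johnson--Muraleetharan \cite{JM}, Edelen \cite{Edelen} and Ma \cite{Ma}, and an exponential factor in time appears in \cite{Gage,Ma,FKW}. Our closest model is the work of Andrews--Bryan \cite{AB} in the plane, extended to the round sphere by Bryan--Langford--Zhu \cite{BLZ}. From \cite{AB} we take the idea that a sufficiently fine comparison function controls the curvature, and the use of $\int\kappa^2ds$ to pay for the concavity of that function.

Two choices adapt this method to the present problem. First, we allow $\ell-d$ to be quadratic in $d$, whereas in \cite{AB} it is cubic. This leaves a margin at leading order, which absorbs the ambient curvature and the weight. Second, we measure $d$ and $\ell$ in a smooth local quotient, on the full preimage of the curve. The separation of different lifts near a cone point, studied in \cite{Lange,Ma,FKW}, is then just the case of \eqref{eq:intro} in which $\ell$ is large or infinite.

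At infinite time, we follow Gage \cite{Gage} and Grayson \cite{Grayson} to show that the speed decays in $L^2$. We then take limits of hypersurfaces in the smooth manifold $\mu^{-1}(0)$, where only the multiplicity needs attention. For (iii) we use the \L{}ojasiewicz--Simon inequality \cite{Simon}, as do \cite{FKW} and, for curves on analytic surfaces, Hebbar--Shao--Sun \cite{HSS}. Both of those papers trap the flow near one limit. We avoid that step by a familiar device (see for example \cite{BST}): compactness makes the inequality uniform over all limits.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} recalls the local theory of the flow and sets up the reduction. Section \ref{sec:long} treats solutions which exist for all time. Section \ref{sec:finite} proves \eqref{eq:intro} and rules out finite-time singularities. Section \ref{sec:conv} completes the proof of Theorem \ref{thm:main}. No result of \cite{FKW} is used. Throughout, $c$ denotes a positive constant which is independent of $t$ and may change from line to line.

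\section{Preliminaries on flows with symmetries}\label{sec:prelim}

\subsection{Local theory}

Equation \eqref{eq:flow} for $L_t$ is ordinary mean curvature flow for $L_t\times S^1$ in the warped product metric $g+e^{2nf}g_{S^1}$ (see \cite{Smo2}). The following facts are therefore part of the classical theory \cite{Hui86,EH,Smo3}.

\begin{proposition}\label{prop:std}
A closed submanifold of a closed Riemannian manifold has a unique maximal $f$-mean curvature flow, defined on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, its second fundamental form $A$ is unbounded. For hypersurfaces, moreover:
\begin{enumerate}
\item[(i)] Embeddedness is preserved.
\item[(ii)] If $Q\geq1$ and $|A|\leq Q$ on the time interval $[t-Q^{-2},t]$, then $|\nabla^kA|\leq c_kQ^{k+1}$ at time $t$. Here $c_k$ depends only on $k$, $f$ and the ambient manifold.
\end{enumerate}
\end{proposition}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and $F_t$, $t\in[0,T_{\max})$, is the maximal flow starting from $\varphi$. It is equivariant by uniqueness and Lagrangian by \cite{Behrndt}. The form $\alpha_K$ stays exact, because $\p_t\alpha_K-C\alpha_K$ is exact; see Kajigaya--Kunikawa \cite[Proposition 4.3]{KK}. Averaging a primitive over $G$, we may write $\alpha_K=d\theta_t$ with $\theta_t$ invariant.

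\subsection{Reduction to the zero level set}

We recall a computation from \cite{K}. Let $X\in\fg$. The field $JX^\sharp$ is normal to $L_t$, and $\onab(JX^\sharp)$ commutes with $J$. Hence, along $L_t$,
\[
\tfrac12\Div JX^\sharp=\Div_{L_t}JX^\sharp=-\langle H,JX^\sharp\rangle=\omega(H,X^\sharp).
\]
By \eqref{eq:mu}, this gives $C\mu^X=-\alpha_K(X^\sharp)=-X^\sharp\theta_t=0$. Thus $L_t$ lies in the component $P$ of $\mu^{-1}(0)$ which contains $L_0$.

Since $0$ is a regular value and $\dim G=n-1$, the set $P$ is a closed $(n+1)$-manifold on which $G$ acts with finite stabilisers. The velocity $K$ is tangent to $P$, so \emph{$L_t$ is an $f$-mean curvature flow of hypersurfaces in $P$}. In particular $F_t$ remains an embedding, and $G$ acts freely on $L_t$. We write $A$ for the second fundamental form of $L_t$ in $P$. It differs from the one in $M$ by a bounded term.

Call a vector tangent to $P$ \textit{horizontal} if it is orthogonal to the orbits. The horizontal vectors at a point form a $J$-invariant plane. The quotient $\gamma_t:=L_t/G$ is a circle; we orient it and let $s$ be its arclength. Let $T$ be the horizontal lift of $\p_s$ to $L_t$. Then $N:=JT$ is a unit normal to $L_t$ in $P$, and we put $\kappa:=A(T,T)$. The integral curves of $T$ are geodesics of $L_t$, and $A(X^\sharp,\cdot)=\langle\onab X^\sharp,N\rangle$ is bounded for each $X\in\fg$. Therefore
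\begin{equation}\label{eq:A}
|\kappa|\leq|A|\leq|\kappa|+c,\qquad |\p_s\kappa|\leq|\nabla A|.
\end{equation}

Let $v(p)$ be the volume of $G$ in the metric induced by the immersion $a\mapsto a\cdot p$. This is a smooth, positive, invariant function on $P$. It equals a constant times $(\det\langle X_i^\sharp,X_j^\sharp\rangle)^{1/2}$ for a basis $\{X_i\}$ of $\fg$, and the orbits have mean curvature vector $-\onab\log v$ in $P$ (see \cite{HL,K}). With $\psi:=nf+\log v$, we obtain
\[
K=\kappa_\psi N,\qquad \kappa_\psi:=\kappa-\langle\onab\psi,N\rangle,\qquad \Vol_f(L_t)=\int_{\gamma_t}e^\psi ds.
\]
In particular, the length of $\gamma_t$ is bounded above. Finally, $\kappa_\psi=-\alpha_K(T)=-\p_s\theta_t$, so
\begin{equation}\label{eq:mean}
\int_{\gamma_t}\kappa_\psi\,ds=0.
\end{equation}

\begin{remark}\label{rem:conn}
The hypotheses force $L$ to be connected. Indeed, $\mu^{-1}(0)$ is connected \cite{Kirwan}, so $\mu^{-1}(0)/G$ is a closed, connected, oriented $2$-orbifold. By the formula for the reduced Ricci form in \cite{K}, its metric multiplied by $e^{2\psi}$ has Gaussian curvature $Ce^{-2\psi}>0$. Two components of $L$ would give two disjoint simple closed curves, each with total geodesic curvature zero in this metric by \eqref{eq:mean}. Cutting along them leaves a piece with at least two boundary circles, and hence with non-positive orbifold Euler characteristic. This contradicts the Gauss--Bonnet theorem.
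\end{remark}

\subsection{Local quotients}\label{subsec:local}

Let $\Sigma\subset P$ be a small disc transverse to the orbits, and let $W$ be a small connected neighbourhood of the identity in $G$. The action identifies $W\times\Sigma$ with an open set $U\subset P$. Give $\Sigma$ the metric which makes the projection $\pi:U\to\Sigma$ a Riemannian submersion. We call $\Sigma$ a \textit{local quotient}. It is a smooth surface even where the stabilisers are non-trivial.

The function $\psi$ descends to $\Sigma$, and $L_t\cap U=\pi^{-1}(\Gamma_t)$ for a properly embedded curve $\Gamma_t\subset\Sigma$, which may be disconnected. This curve has geodesic curvature $\kappa$ and normal velocity $\kappa_\psi$, and it maps to $\gamma_t$ by a local isometry.

The fibres of $\pi$ are the local leaves of the foliation by orbits. Near any common point, two local quotients are therefore related by an isometry which commutes with the projections, and so matches the curves $\Gamma_t$. By compactness, every sufficiently small $r>0$ has the following property: each $p\in P$ has a local quotient in which the ball of radius $10r$ about $\pi(p)$ is relatively compact, convex, and independent of the choices up to such an isometry. We work only in these balls. On them, the metric and $\psi$ satisfy bounds independent of $p$.

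\subsection{Enclosed volume and curvature concentration}

The next two lemmas are used at both finite and infinite time. The first is our version of the area conservation in \cite{FKW}.

\begin{lemma}\label{lem:small}
There exists $\delta>0$ such that, for all $t<T_{\max}$:
\begin{enumerate}
\item[(i)] Every compact domain in $P$ with boundary $L_t$ has volume at least $\delta$.
\item[(ii)] The length of $\gamma_t$ is at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypersurfaces $L_t$ are connected and ambient isotopic. So either none of them bounds a domain, or each divides $P$ into two domains $\Omega_t^\pm$ which vary smoothly with $t$. In the second case, \eqref{eq:mean} gives
\[
\frac{d}{dt}\int_{\Omega^\pm_t}v^{-1}=\pm\int_{L_t}\kappa_\psi v^{-1}=\pm\int_{\gamma_t}\kappa_\psi\,ds=0.
\]
As $v^{-1}$ is positive and bounded, (i) follows.

(ii) Suppose not. Then some sequence $L_{t_i}$ lies in tubes of radii $\epsilon_i\to0$ about a single orbit $G\cdot p$. By the slice theorem, such a tube is $G\times_{G_p}\Sigma_i$ for a disc $\Sigma_i$. The intersection $L_{t_i}\cap\Sigma_i$ is a $G_p$-invariant union of disjoint simple closed curves. Take the union of the closed discs which they bound, and sweep it out by $G$. The result is a compact domain in the tube whose boundary is non-empty, open and closed in $L_{t_i}$, and hence equal to $L_{t_i}$. Its volume tends to $0$, contradicting (i).
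\end{proof}

\begin{lemma}\label{lem:conc}
Suppose that $|A|$ is unbounded on $[0,T_{\max})$. Then there are $\eta>0$, times $t_i<T_{\max}$, numbers $Q_i\to\infty$, and arcs in $\Gamma_{t_i}$ of length $\eta/Q_i$ on which
\[
Q_i/2\leq|\kappa|\leq Q_i,\qquad|\p_s\kappa|\leq cQ_i^2.
\]
\end{lemma}

\begin{proof}
Choose $(p_i,t_i)$ so that $Q_i:=|A|(p_i,t_i)=\max_{t\leq t_i}\max_{L_t}|A|$ tends to infinity. Then $t_i\to T_{\max}$, so $t_i\geq Q_i^{-2}$ for large $i$. Proposition \ref{prop:std}(ii) and \eqref{eq:A} give $|\p_s\kappa|\leq cQ_i^2$ at time $t_i$, while $|\kappa|(p_i,t_i)\geq Q_i-c$. Take the arcs to start at $\pi(p_i)$, with $\eta$ small and $i$ large.
\end{proof}

\section{Long-time behaviour of the flow}\label{sec:long}

In this section we assume that $T_{\max}=\infty$, and prove the following.

\begin{theorem}\label{thm:subcon}
Every sequence $t_i\to\infty$ has a subsequence along which $L_{t_i}$ converges smoothly and graphically to a $G$-invariant $f$-minimal Lagrangian submanifold $L_\infty\subset P$. The action of $G$ on $L_\infty$ is free.
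\end{theorem}

\subsection{Curvature estimates}

Set
\[
E(t):=\int_{\gamma_t}\kappa_\psi^2\,e^\psi ds=-\frac{d}{dt}\Vol_f(L_t),
\]
so that $\int_0^\infty E\,dt<\infty$. The decay of $E$ is proved by the method of Gage \cite{Gage} and Grayson \cite{Grayson}; compare \cite{MV,FKW} for the weighted case.

\begin{lemma}\label{lem:decay}
We have $E(t)\to0$ as $t\to\infty$, and each $|\nabla^kA|$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
In a local quotient with Gaussian curvature $K_\Sigma$, a curve moving with normal velocity $\kappa_\psi$ satisfies $\p_t\kappa=\p_s^2\kappa_\psi+(\kappa^2+K_\Sigma)\kappa_\psi$ and $\onab_tN=-(\p_s\kappa_\psi)T$. Hence
\begin{gather*}
\p_t\kappa_\psi=e^{-\psi}\p_s(e^\psi\p_s\kappa_\psi)+\big(\kappa^2+K_\Sigma-\Hess\psi(N,N)\big)\kappa_\psi,\\
\p_t(e^\psi ds)=-\kappa_\psi^2\,e^\psi ds.
\end{gather*}
Put $E_1:=\int_{\gamma_t}(\p_s\kappa_\psi)^2e^\psi ds$. Integrating by parts,
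\[
E'\leq-2E_1+c\,(1+\max\kappa_\psi^2)E.
\]
By Lemma \ref{lem:small}(ii),
\[
\max\kappa_\psi^2\leq\min\kappa_\psi^2+2\int_{\gamma_t}|\kappa_\psi\,\p_s\kappa_\psi|\,ds\leq cE+c\sqrt{EE_1}.
\]
Young's inequality now gives $E'\leq cE(1+E^2)$, that is, $(\arctan E)'\leq cE$. Thus
\[
\arctan E(t)\leq\arctan E(t_0)+c\int_{t_0}^\infty E\qquad(t\geq t_0).
\]
Since $E$ is integrable, $t_0$ can be chosen to make the right-hand side as small as we wish. So $E\to0$.

In particular $\int_{\gamma_t}\kappa^2ds$ is bounded. The arcs of Lemma \ref{lem:conc} would contribute at least $\eta Q_i/4$ to this integral, so $|A|$ is bounded. Proposition \ref{prop:std}(ii) bounds the derivatives.
\end{proof}

\subsection{Subconvergence}

\begin{proof}[Proof of Theorem \ref{thm:subcon}]
\textbf{1. The limit is embedded.}
Let $\xi_i:\R\to L_{t_i}$ be an integral curve of $T$. If $l$ is an upper bound for the lengths of the $\gamma_t$, then $L_{t_i}=G\cdot\xi_i([0,l])$. By Lemma \ref{lem:decay}, all derivatives of $\xi_i$ are bounded independently of $i$. After passing to a subsequence, $\xi_i$ converges in $C^\infty_{\rm loc}$ to a horizontal unit speed curve $\xi$. The immersions $(a,s)\mapsto a\cdot\xi_i(s)$ of $G\times\R$ then converge to the immersion $(a,s)\mapsto a\cdot\xi(s)$. Its image is the compact connected set $L_\infty:=G\cdot\xi([0,l])$. The limit immersion is Lagrangian, and it has $K=0$ because $E(t_i)\to0$.

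Consider two local sheets of this immersion through the same point. They cannot be transverse in $P$, since a transverse intersection would persist in the embedded hypersurfaces $L_{t_i}$. Their images in a local quotient are therefore tangent solutions of the second order ODE $\kappa_\psi=0$, and so they coincide near the point. Thus $L_\infty$ is a closed embedded hypersurface of $P$.

\smallskip
\noindent\textbf{2. The multiplicity is one.}
For large $i$, the nearest point projection $\Pi_i:L_{t_i}\to L_\infty$ in $P$ is an equivariant local diffeomorphism, and hence a finite covering. Locally, $L_{t_i}$ is a union of disjoint normal graphs whose heights tend to $0$ in $C^\infty$.

Suppose that $\Pi_i$ has degree at least two. For each $q\in L_\infty$, take the segment of the normal geodesic through $q$ which joins the two outermost points of $\Pi_i^{-1}(q)$. The union of these segments is a compact domain. Its boundary is open and closed in $L_{t_i}$, and hence equal to $L_{t_i}$. For large $i$ its volume is less than $\delta$, contradicting Lemma \ref{lem:small}(i).

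So $\Pi_i$ is an equivariant diffeomorphism for large $i$. It follows that $L_\infty$, like $L_{t_i}$, is two-sided and carries a free action, and that $L_{t_i}$ is the graph of a single function tending to $0$ in $C^\infty$.
\end{proof}

\section{Finite-time behaviour of the flow}\label{sec:finite}

The aim of this section is the following result.

\begin{theorem}\label{thm:long}
The maximal existence time is $T_{\max}=\infty$.
\end{theorem}

\subsection{A chord-arc inequality}

Fix a small $r$ as in Subsection \ref{subsec:local}, with $3r<\delta$. A \textit{pair} at time $t$ consists of a point $x=\pi(p)$, where $p\in L_t$, and a point $y\in\Gamma_t$ whose distance $d$ from $x$ in the local quotient is at most $r$. Let $\ell\in[0,\infty]$ be the distance from $x$ to $y$ along $\Gamma_t$, with $\ell=\infty$ if they lie on different components.

Fix a smooth, concave, non-decreasing function $\sigma:[0,\infty]\to[0,r]$ which equals $\ell$ for $\ell\leq r/2$ and is constant for $\ell\geq r$. Then
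\begin{equation}\label{eq:sigma}
0\leq\sigma'\leq1,\qquad\ell\sigma'\leq\sigma,\qquad|\sigma''|\leq c\sigma.
\end{equation}
Neither $d$ nor $\sigma(\ell)$ depends on the choice of local quotient. A closed component of $\Gamma_t$ covers $\gamma_t$, so its length exceeds $3r$ by Lemma \ref{lem:small}(ii). Hence an arc of length at most $r$ is the unique shortest arc between its endpoints, and $\sigma(\ell)$ is a smooth function of $(x,y,t)$ for $x\neq y$.

\begin{proposition}\label{prop:key}
There are constants $\lambda_0,B>0$ such that, with $\lambda(t):=\lambda_0e^{Bt}$, every pair at every time $t<T_{\max}$ satisfies
\[
\sigma(\ell)\leq d+\lambda(t)\,d^2.
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:long}]
Suppose that $T_{\max}<\infty$. Then $|A|$ is unbounded, and Lemma \ref{lem:conc} provides arcs of lengths $\ell_i=\eta/Q_i$. Let $d_i$ be the distance between their endpoints. After rescaling by $Q_i$ in normal coordinates, a subsequence of these arcs converges in $C^2$ to a plane arc of length $\eta$ with nowhere vanishing curvature. So $d_i/\ell_i$ tends to a limit smaller than $1$. But Proposition \ref{prop:key} gives
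\[
0\leq1-d_i/\ell_i\leq\lambda(T_{\max})\,\ell_i\to0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We apply the maximum principle to
\[
Z:=d+\lambda d^2-\sigma(\ell).
\]
Below, the constants $c$ do not depend on $\lambda_0$ or $B$.

\smallskip
\noindent\textbf{Step 1. The first zero.}
Since $\sigma\leq r$, we have $Z>0$ when $d=r$. On a compact interval of time, the $L_t$ form a compact family of smooth embedded hypersurfaces. So $\ell=d+O(d^3)$ uniformly as $d\to0$, and $Z>0$ for all small $d>0$. For the same reason, if $\lambda_0$ is large then $Z>0$ at $t=0$ whenever $d>0$.

Suppose that the proposition fails for such a $\lambda_0$. By compactness, there is a first time $t>0$ at which $Z$ vanishes at some pair with $0<d<r$. We compute at this pair. Writing $m:=1+2\lambda d$, we have
\begin{equation}\label{eq:touch}
\sigma=d+\lambda d^2,\qquad md\leq2\sigma,\qquad m^2=1+4\lambda\sigma.
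\end{equation}
If $\ell\leq r$, we orient the shortest arc from $x$ to $y$, and $\int_x^y$ denotes integration over it. If $\ell>r$, then $\sigma(\ell)$ is locally constant. In that case we orient $\Gamma_t$ near $x$ and $y$ arbitrarily, and every term containing $\sigma'$ or $\sigma''$ is to be read as zero.

\smallskip
\noindent\textbf{Step 2. Variation of the chord.}
Let $\tau$ and $\nu$ be the unit tangent and a unit normal of the geodesic from $x$ to $y$. Let $\p_x,\p_y$ be the arclength derivatives along $\Gamma_t$ in the two variables. The conditions $\p_xZ=\p_yZ=0$ read
\[
\langle T_x,\tau\rangle=\langle T_y,\tau\rangle=\frac{\sigma'}{m}=:\cos\beta,\qquad\beta\in[0,\pi/2].
\]
So there is a sign $\varepsilon=\pm1$ such that $\varepsilon T_x$ and $T_y$ have the same $\nu$-component. Put $D:=\varepsilon\p_x+\p_y$. Then
\[
Dd=(1-\varepsilon)\cos\beta,\qquad D\ell=1-\varepsilon,\qquad D^2\ell=0.
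\]
Extend $\varepsilon T_x$ and $T_y$ to a variation field along the geodesic whose $\nu$-component is constant. The second variation formula for length gives
\[
D^2d\leq\big[\langle\kappa N,\tau\rangle\big]_x^y+cd,
\]
where the last term bounds the contribution of the Gaussian curvature.

Since $Z$ does not depend on the parametrisation, we may let the points of $\Gamma_t$ move with velocity $\kappa N-\onab\psi$, whose normal part is $\kappa_\psi N$. As $\Hess\psi$ is bounded,
\begin{align*}
\p_td&=\big[\langle\kappa N-\onab\psi,\tau\rangle\big]_x^y\geq D^2d-cd,\\
\p_t\ell&=-\int_x^y\big(\kappa^2+\Hess\psi(T,T)\big)\,ds\leq-\int_x^y\kappa^2ds+c\ell.
\end{align*}
At the first zero, $\p_tZ\leq0\leq D^2Z$. Using \eqref{eq:sigma} and \eqref{eq:touch}, we obtain
\begin{equation}\label{eq:max}
\begin{aligned}
0&\geq(\p_t-D^2)Z\\
&=B\lambda d^2+m(\p_t-D^2)d-2\lambda(Dd)^2-\sigma'\p_t\ell+\sigma''(D\ell)^2\\
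&\geq B\lambda d^2-8\lambda\cos^2\beta+\sigma'\int_x^y\kappa^2ds-c\sigma.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Step 3. The arc must turn.}
We claim that
\begin{equation}\label{eq:turn}
\sigma'\int_x^y\kappa^2ds\geq12\lambda\cos^2\beta-c\sigma.
\end{equation}
This is trivial if $\sigma'=0$, so assume $\ell<r$. Let $z$ be the signed distance from the geodesic through $x$ and $y$, extended in both directions. Since $r$ is small, $z$ is smooth with bounded Hessian within distance $r$ of $x$. Along the arc, we therefore have $|\p_s^2z|\leq|\kappa|+c$. At both endpoints, $z=0$ and $|\p_sz|=\sin\beta$. By Rolle's theorem $\p_sz$ vanishes in between, so
\[
2\sin\beta\leq\int_x^y|\p_s^2z|\,ds\leq\Big(\ell\int_x^y\kappa^2ds\Big)^{1/2}+c\ell.
\]
Squaring, and using $(a+b)^2\leq\frac43a^2+4b^2$, we find
\[
\int_x^y\kappa^2ds\geq\frac{3\sin^2\beta}{\ell}-c\ell.
\]
On the other hand, \eqref{eq:sigma} and \eqref{eq:touch} give
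\[
\sin^2\beta\geq1-\frac1{m^2}=\frac{4\lambda\sigma}{m^2}\geq\frac{4\lambda\ell\sigma'}{m^2}.
\]
Combining the last two inequalities and multiplying by $\sigma'$ proves \eqref{eq:turn}.

\smallskip
\noindent\textbf{Step 4. Choice of constants.}
By \eqref{eq:max} and \eqref{eq:turn}, there is a constant $c_0>0$, independent of $\lambda_0$ and $B$, such that
\begin{equation}\label{eq:final}
B\lambda d^2+4\lambda\cos^2\beta\leq c_0\sigma.
\end{equation}
Take $B=2c_0$, and take $\lambda_0$ as in Step 1 with $\lambda_0>4/r$ and $\lambda_0^2>5c_0$.

If $\lambda d>1$, then $\sigma<2\lambda d^2$, which contradicts \eqref{eq:final}. If $\lambda d\leq1$, then $m\leq3$ and $\sigma\leq2/\lambda<r/2$. Hence $\sigma'=1$ and $\cos\beta\geq1/3$. Now \eqref{eq:final} gives $4\lambda/9\leq2c_0/\lambda$, which contradicts $\lambda^2>5c_0$. This proves Proposition \ref{prop:key}.\qed

\section{Convergence of the flow}\label{sec:conv}

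Part (i) of Theorem \ref{thm:main} follows from Section \ref{sec:prelim} and Theorem \ref{thm:long}, and part (ii) is then Theorem \ref{thm:subcon}. For part (iii), we need the \L{}ojasiewicz--Simon inequality only for functions on a circle.

\begin{theorem}[{Simon \cite[Theorem 3]{Simon}}]\label{thm:LS}
Let $\mathcal{E}(u)=\int_{S^1}\Phi(x,u,u')\,dx$, where $\Phi(x,y,z)$ is real analytic near $S^1\times\{(0,0)\}$ and $\Phi_{zz}(x,0,0)>0$. Let $\mathcal{M}$ be the Euler--Lagrange operator of $\mathcal{E}$, and suppose that $\mathcal{M}(0)=0$. Then there are $\vartheta\in(0,\frac12)$ and $c>0$ such that
\[
|\mathcal{E}(u)-\mathcal{E}(0)|^{1-\vartheta}\leq c\,\|\mathcal{M}(u)\|_{L^2}
\]
whenever $\|u\|_{C^3}$ is sufficiently small.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Set $e(t):=\Vol_f(L_t)-\lim_{t'\to\infty}\Vol_f(L_{t'})$. Then $e$ decreases to $0$, and $e'=-E$.

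\smallskip
\noindent\textbf{1. The inequality near one limit.}
Let $L_{t_i}\to L_\infty$ be as in Theorem \ref{thm:subcon}. The action is free near $L_\infty$, so $P/G$ is a smooth Riemannian surface near $\gamma_\infty:=L_\infty/G$. Parallel tensors and Killing fields of an analytic metric are analytic. Hence so are $J$, $\mu$, $P$ and $\psi$. Using analytic transversals as charts, so is the quotient metric $\overline g$.

The curve $\gamma_\infty$ is a two-sided simple closed geodesic of $e^{2\psi}\overline g$. In Fermi coordinates about it, this metric is $b(x,y)^2dx^2+dy^2$, with $b$ analytic and $b(x,0)=1$. The graph of a function $u$ has length
\[
\mathcal{E}(u)=\int_{S^1}\sqrt{b(x,u)^2+(u')^2}\,dx,
\]
and the first variation formula gives $|\mathcal{M}(u)|=b\,e^{-\psi}|\kappa_\psi|$. For large $i$, the curve $\gamma_{t_i}$ is the graph of a function $u_i$, where $u_i\to0$ in $C^\infty$ and $\mathcal{E}(u_i)-\mathcal{E}(0)=e(t_i)$. Theorem \ref{thm:LS} therefore yields $\vartheta$ and $c$, depending on $L_\infty$, such that
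\begin{equation}\label{eq:LS1}
e(t_i)^{1-\vartheta}\leq c\,E(t_i)^{1/2}\quad\text{for all large }i.
\end{equation}

\smallskip
\noindent\textbf{2. The inequality at all large times.}
We claim that for some integer $j\geq2$,
\begin{equation}\label{eq:LS2}
e(t)^{1-1/j}\leq j\,E(t)^{1/2}\quad\text{for all }t\geq j.
\end{equation}
Otherwise, for each $j$ the inequality fails at some $t_j\geq j$. By Theorem \ref{thm:subcon}, a subsequence of $L_{t_j}$ converges, and so satisfies \eqref{eq:LS1}. This is a contradiction as soon as $e(t_j)\leq1$, $1/j\leq\vartheta$ and $j\geq c$.

\smallskip
\noindent\textbf{3. Uniqueness of the limit.}
For $t\geq j$, inequality \eqref{eq:LS2} gives $E^{1/2}\leq-j^2\frac{d}{dt}\big(e(t)^{1/j}\big)$ as long as $e(t)>0$. If $e$ reaches $0$, then $E$ vanishes from that time on. In either case $\int_0^\infty E^{1/2}dt<\infty$.

For any $\chi\in C^\infty(P)$,
\[
\frac{d}{dt}\int_{L_t}\chi\,dv_f=\int_{L_t}\big(\kappa_\psi\langle\onab\chi,N\rangle-\chi\kappa_\psi^2\big)\,dv_f=O(E^{1/2}+E).
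\]
(A similar estimate is used in \cite[Section 3]{BS}.) The right-hand side is integrable in time, so $\int_{L_t}\chi\,dv_f$ converges as $t\to\infty$. All the limits given by Theorem \ref{thm:subcon} thus define the same measure on $P$, and so they are the same submanifold $L_\infty$. Every sequence $t_i\to\infty$ therefore has a subsequence along which $L_{t_i}$ converges smoothly and graphically to this $L_\infty$. Hence the whole flow does.
\end{proof}

\end{document}
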